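# Rectangular asymptotic freeness, eigenvalue by eigenvalue, at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaych-Georges proved that independent bi-unitarily invariant rectangular matrices are asymptotically free with amalgamation, in the sense of normalized moments. We prove that every eigenvalue of a self-adjoint polynomial in block Haar unitaries and arbitrary deterministic matrices lies within $O(\sqrt{\log(dq)/q})$ of the corresponding quantile of the amalgamated free model. Here $d$ is the number of blocks and $q$ is the smallest block size. The other sizes are unrestricted, and no regularity of the spectrum is assumed. The rate is optimal, including the logarithm, even for square matrices. The main tool is a pair of exact expansions, one expressing Gaussian traces through free traces and one going the other way.

## 1. Results

Throughout, $C,c>0$ denote absolute constants.

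### Setting

Let $n=q_1+\dots+q_d$ and $q=\min_h q_h$. Let $p_1,\dots,p_d\in M_n$ be the diagonal block projections, of ranks $q_1,\dots,q_d$, and let $\mathcal D$ be their span. Let $U_1,\dots,U_r$ be independent Haar elements of $\mathrm U(q_1)\times\dots\times \mathrm U(q_d)\subset M_n$. Conditionally on its singular values, a bi-unitarily invariant $q_h\times q_{h'}$ matrix has the law of $U_1BU_2$ with $B\in p_hM_np_{h'}$.

The *free model* is a $C^*$-algebra containing $M_n$ unitally, with a faithful positive trace $\operatorname{Tr}$ extending the unnormalized matrix trace, and with conditional expectation
$$E_{\mathcal D}(y)=\sum_h q_h^{-1}\operatorname{Tr}(p_hy)\,p_h .$$
It contains unitaries $u_1,\dots,u_r$ that commute with $\mathcal D$ and satisfy $E_{\mathcal D}(u_i^k)=0$ for $k\ne0$. The family $M_n,u_1,\dots,u_r$ is free with amalgamation over $\mathcal D$.

A *polynomial of degree at most $\ell\ge1$ and weight at most $K$* is a finite sum $P$ of monomials $B_0y_1B_1\cdots y_mB_m$. Here $m\le\ell$, each $y_k$ is a letter $U_i$ or $U_i^*$, the $B_k\in M_n$ are arbitrary, and the numbers $\prod_k\|B_k\|$ add up to at most $K$.

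Suppose that $P$ equals its formal adjoint. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $P(U)$. Let $\nu$ be the spectral measure of $P(u)$ under $\operatorname{Tr}$, which has mass $n$. Put
$$\gamma(s)=\inf\{x:\nu(-\infty,x]\ge s\},\qquad \mathsf W(P)=\sup_{0<s\le n}|\lambda_{\lceil s\rceil}-\gamma(s)| .$$
Thus $\mathsf W(P)$ is the $\infty$-Wasserstein distance $W_\infty$ between the two spectral distributions.

**Theorem 1.** For all block sizes, every self-adjoint $P$ of degree at most $\ell$ and weight at most $K$, and every $t\ge0$,
$$\mathbb P\left[\mathsf W(P)>CK\ell\sqrt{\frac{\log(2dq)+t}{q}}\right]\le e^{-t}.$$

The Hausdorff distance $d_H$ between the spectra of $P(U)$ and $P(u)$ is at most $\mathsf W(P)$. If $x$ is at distance more than $\mathsf W(P)$ from the spectrum of $P(u)$, then exactly $\nu(-\infty,x]$ eigenvalues lie below $x$. So Theorem 1 contains both spectral inclusions and exact separation.

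**Theorem 2 (optimality).** Let $q_1=\dots=q_d=q\ge C$, with $d\ge1$ arbitrary. There are a self-adjoint contraction $A$ and a projection $e$ such that $P=A+e(U_1+U_1^*)e$ satisfies, with probability at least $1/2$,
$$\mathsf W(P)\ge d_H(\operatorname{sp}P(U),\operatorname{sp}P(u))\ge c\min\left\{1,\sqrt{\log(dq)/q}\right\}.$$

In particular, for equal blocks with $q\to\infty$, the free model approximates the spectrum uniformly in the deterministic matrices if and only if $\log d=o(q)$.

Write $\tilde\mu_A$ for the symmetrized singular law of $A$, and $\boxplus_\lambda$ for the rectangular free convolution of [1].

**Corollary 3.** Let $A,B$ be $q\times q'$ matrices with $q\le q'$, and let $U,V$ be independent Haar unitaries of sizes $q,q'$. With probability at least $1-e^{-t}$,
$$W_\infty\big(\tilde\mu_{A+UBV},\ \tilde\mu_A\boxplus_{q/q'}\tilde\mu_B\big)\le C(\|A\|+\|B\|)\sqrt{\frac{\log(2q)+t}{q}} .$$

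**Corollary 4.** Fix $d$ and let $q\to\infty$, with no condition on the ratios of the $q_h$. Let $R_1,\dots,R_m$ be independent and uniformly bounded. Suppose each is bi-unitarily invariant in one block, or conjugation invariant in one diagonal block. Let $\mathcal C$ be a finite, uniformly bounded family of deterministic matrices. If $\mathcal C$ and each $R_i$ converge in $\mathcal D$-distribution in probability to deterministic limits, then they converge jointly, and the limits are free over $\mathcal D$.

### Previous results and what is new

* Benaych-Georges [1, Theorems 1.6 and 1.7] proved asymptotic freeness over $\mathcal D$ for fixed $d$ and diagonal deterministic matrices. He assumes $q_h/n\to\rho_h$ with at most one $\rho_h$ zero. If one is zero, the singular values must be deterministic. Speicher and Vargas [2] developed the finite-$n$ free model as a "free deterministic equivalent". These results concern global spectral distributions.
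* For $d=1$, Collins and Male [3] proved strong asymptotic freeness of Haar and deterministic matrices. The best rate I know in this generality is Parraud's [4]: the one-sided inclusion $\operatorname{sp}P(U)\subset\operatorname{sp}P(u)+(-n^{-\alpha},n^{-\alpha})$ holds eventually, for each $\alpha<1/2$.
* Chen, Garza-Vargas and van Handel [5, Theorem 1.5] bound the norm of a polynomial in Haar unitaries from above at rate $\sqrt{\log n/n}\,\log\log n$. They allow large coefficients in a separate tensor factor, but no deterministic matrices in the same factor.
* For Gaussian matrices, Bandeira, Cipolloni, Schröder and van Handel [6] prove a general two-sided Hausdorff bound. For GUE blocks plus a deterministic matrix it has order $q^{-1/4}(\log n)^{3/4}$.

To my knowledge, Theorem 1 is new in three respects.

1. It locates every eigenvalue of an arbitrary polynomial.
2. Its rate is optimal. For $d=1$ it improves the rate of [4] and makes the inclusion two-sided.
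3. It does not depend on the larger dimensions, and it allows $d=e^{o(q)}$.

It does not supersede the large-coefficient results of [5], or the finer rigidity known for special polynomials under regularity assumptions, such as [7].

Several ideas in the proof have precedents. Coupling Haar and Gaussian matrices through their eigenvectors comes from [3]. Expansions in correlated semicircular variables, with terms supported on the free spectrum, are due to Parraud [8] (see also [4]). Our covariances are of the kind used in the Brydges–Kennedy and Abdesselam–Rivasseau forest formulas, and our choice of chords is related to Tutte's activities. High-order Chebyshev expansions are used in [5]. Bounding free spectral mass from below by a Haagerup-type inequality follows Bordenave–Collins [9] and [6].

By scaling, we assume $K=1$ in Sections 2–7.

## 2. From Haar unitaries to Gaussians

Let $a\approx1.916$ be the first positive zero of the Fourier transform $J_1(2a)/a$ of the standard semicircle law.

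**Lemma 5.** Let $V=v_1v_2v_3$, where $v_k=e^{\mathrm iaH_k}$ and the $H_k$ are independent $N\times N$ GUE matrices with entry variance $1/N$. Then $V$ can be coupled with a Haar unitary $U$ so that $\mathbb E\exp(cN\|U-V\|^2)\le2$.

*Proof.* We may assume that $N$ is large. For a smooth function with bounded derivatives, the expected normalized GUE trace differs from the semicircle integral by $O(N^{-2})$ [10]. Hence $|\mathbb E\operatorname{Tr}v_1|\le C$. Also, $\operatorname{Tr}v_1$ is $a$-Lipschitz in the underlying standard Gaussians, so $\mathbb Ee^{|\operatorname{Tr}v_1|}\le C$.

Let $\lambda$ be a hook partition of $k\le\sqrt N$. The corresponding character of the symmetric group is bounded by $2^k$. For $0<z\le1/2$, Frobenius' formula for the Schur function therefore gives
$$|s_\lambda(v_1)|\le2^kz^{-k}\exp\Big(\sum_{m\ge1}|\operatorname{Tr}v_1^m|\frac{z^m}m\Big)\le2^kz^{-k}e^{|\operatorname{Tr}v_1|+Nz^2}.$$
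Taking $z=\sqrt{k/N}$ gives $|\mathbb Es_\lambda(v_1)|\le(CN/k)^{k/2}$.

By conjugation invariance and Schur's lemma, $\mathbb Es_\lambda(V)=(\mathbb Es_\lambda(v_1))^3/s_\lambda(1)^2$. Moreover $s_\lambda(1)\ge\binom Nk\ge(N/k)^k$. Since $\operatorname{Tr}V^k$ is a signed sum of the $k$ hook Schur functions,
$$|\mathbb E\operatorname{Tr}V^k|\le k(Ck/N)^{k/2}\le k .$$
The function $\operatorname{Tr}V^k$ is $3ak$-Lipschitz, so its subgaussian norm is at most $Ck$. The same holds for $\operatorname{Tr}U^k$. Indeed, it has mean zero, and a centered function on $\mathrm U(N)$ that is $b$-Lipschitz for the Hilbert–Schmidt norm has subgaussian norm at most $Cb/\sqrt N$ [11].

By the Erdős–Turán inequality, the discrepancy of the eigenvalues of $V$ from the uniform law on the circle is at most
$$\frac C{\sqrt N}+C\sum_{k\le\sqrt N}\frac{|\operatorname{Tr}V^k|}{Nk}.$$
This has subgaussian norm at most $C/\sqrt N$, and likewise for $U$. List the eigenangles of both matrices increasingly in $[0,2\pi)$. Corresponding angles differ by at most $C/N$ plus $2\pi$ times the sum of the discrepancies. Both laws are conjugation invariant, so we may conjugate the two ordered diagonal matrices by the same independent Haar unitary. ∎

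For each $h$, take a Hilbert–Schmidt orthonormal basis of the Hermitian matrices in $p_hM_np_h$ and multiply it by $q_h^{-1/2}$. Call the union of these families $(T_\alpha)$. Then
$$\sum_\alpha T_\alpha\otimes T_\alpha=\sum_h q_h^{-1}\sum_{b,b'\in\text{block }h}E_{bb'}\otimes E_{b'b}.\tag{1}$$
For $i\le3r$, set
$$G_i=\sum_\alpha g_{i\alpha}T_\alpha,\qquad S_i=\sum_\alpha T_\alpha\otimes s_{i\alpha}.$$
The $g_{i\alpha}$ are independent standard Gaussians. The $s_{i\alpha}$ are free standard semicirculars in a tracial von Neumann algebra $(\mathcal N,\tau)$. We write $\operatorname{Tr}$ also for $\operatorname{Tr}\otimes\tau$.

The $S_i$ form an $M_n$-valued semicircular family with covariance $\delta_{ii'}E_{\mathcal D}$. A family whose $M_n$-valued cumulants factor through $E_{\mathcal D}$ is free from $M_n$ over $\mathcal D$, and its $\mathcal D$-valued cumulants are their restrictions [12]. So $M_n,S_1,\dots,S_{3r}$ are free over $\mathcal D$, and each $S_i$ is standard semicircular on each block. Since $E_{\mathcal D}(e^{\pm\mathrm iaS_i})=0$, freeness shows that
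$$u_i=e^{\mathrm iaS_{3i-2}}e^{\mathrm iaS_{3i-1}}e^{\mathrm iaS_{3i}}$$
realize the free model.

Let $X(x_1,\dots,x_{3r})$ be obtained from $P$ by this substitution, and put $L=3a\ell$. Then $X(S)=P(u)$, and $X$ is a self-adjoint contraction at every self-adjoint tuple. Moreover,
$$g\mapsto X(G)\ \text{ is }L/\sqrt q\text{-Lipschitz in Hilbert–Schmidt norm}.\tag{2}$$

Apply Lemma 5 independently in each block of each $U_i$, and call the resulting products of exponentials $V_i$. Then $\mathbb E\exp(cq\|U_i-V_i\|^2)\le2d$. Also $\|P(U)-X(G)\|/\ell$ is bounded by a fixed convex combination of the $\|U_i-V_i\|$. Jensen's inequality gives
$$\mathbb E\exp\big(cq\,\|P(U)-X(G)\|^2/\ell^2\big)\le2d.\tag{3}$$
By Weyl's inequality, it suffices to prove Theorem 1 with $X(G)$ in place of $P(U)$.

## 3. Two identities for chord diagrams

A *diagram* $\pi$ is a set of chords pairing finitely many points of an oriented circle. Attach one untwisted band to the disc for each chord, obtaining an oriented surface $\Sigma_\pi$. The space $H=H_1(\Sigma_\pi;\mathbb F_2)$ has a basis $(v_e)_{e\in\pi}$ in which the coordinates of a loop are the parities of its passages through the bands. The intersection form satisfies $\langle v_e,v_f\rangle=1$ exactly when $e$ and $f$ cross.

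For $\sigma\subset\pi$, let $H_\sigma=\operatorname{span}\{v_c:c\in\sigma\}$. Call $\sigma$ *unicellular* if $\partial\Sigma_\sigma$ is connected. Equivalently, the form is nondegenerate on $H_\sigma$. The empty set is unicellular. For unicellular $\sigma$, let $\Pi_\sigma$ be the projection onto $H_\sigma$ along $H_\sigma^\perp$.

The endpoints of $\sigma$ cut the original circle into arcs, called *corners*. The circle $\partial\Sigma_\sigma$ visits all the corners, in a new order. Reading the endpoints of $\pi\setminus\sigma$ in this order gives a diagram $\pi/\sigma$.

The two sides of a band $c\in\sigma$ cut $\partial\Sigma_\sigma$ into two arcs. We say that $c$ *separates* two corners if they lie in different arcs. It separates a chord $e\notin\sigma$ if it separates the corners containing the endpoints of $e$.

For $e\notin\sigma$, close the core of its band by an arc of $\partial\Sigma_\sigma$. This loop can be pushed off the interior of $\Sigma_\sigma$, so its class is orthogonal to $H_\sigma$. The class differs from $v_e$ by an element of $H_\sigma$, so it equals $(1-\Pi_\sigma)v_e$. Counting passages through bands gives
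$$\Pi_\sigma v_e=\sum_{c\text{ separates }e}v_c.\tag{4}$$
These loops lie in a collar of $\partial\Sigma_\sigma$ with the remaining bands attached. Two of them intersect an odd number of times exactly when their feet alternate along $\partial\Sigma_\sigma$. Their classes span $H_\sigma^\perp$, so
$$\pi/\sigma\text{ is noncrossing}\iff\text{the form vanishes on }H_\sigma^\perp.\tag{5}$$

Now give the chords distinct weights $\mathbf t=(t_e)\in[0,1]^\pi$. Call $\sigma$ *stable in $\pi$* if it is unicellular and $t_e<t_c$ whenever $c\in\sigma$ separates $e\in\pi\setminus\sigma$. By (4), this says that $\Pi_\sigma$ is *triangular*: it maps each $v_e$ into $\operatorname{span}\{v_c:t_c\ge t_e\}$.

**Lemma 6.**

(a) There is exactly one stable $\sigma\subset\pi$ for which $\pi/\sigma$ is noncrossing.

(b) There are integers $\mathsf m(\sigma,\mathbf t)$, depending only on the unicellular diagram $\sigma$ and its own weights, such that $\mathsf m(\emptyset)=1$, $|\mathsf m(\sigma,\mathbf t)|\le2^{|\sigma|}$, and, for every weighted $\pi$,
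$$\sum_{\sigma\text{ stable in }\pi}\mathsf m(\sigma,\mathbf t)=\mathbf 1_{\{\pi\text{ is noncrossing}\}}.$$

*Proof.* (a) Let $R$ be the radical of the form, and let
$$\sigma^*=\big\{c:\ v_c\notin R+\operatorname{span}\{v_e:t_e>t_c\}\big\}.$$
This is the greedy basis of $H/R$. Thus $H=H_{\sigma^*}\oplus R$ and the projection along $R$ is triangular. So $\sigma^*$ is stable.

Suppose $\sigma$ is stable and $c\in\sigma$. The $v_c$-coordinate of $\Pi_\sigma$ is a linear functional that kills $R$ and all $v_e$ with $t_e>t_c$, but not $v_c$. Hence $\sigma\subset\sigma^*$. By (5), $\pi/\sigma$ is noncrossing exactly when $H_\sigma^\perp=R$, that is, when $\sigma=\sigma^*$.

(b) If $\sigma$ is stable in $\pi$ and $\rho\subset\sigma$ is unicellular, then $\Pi_\rho=\Pi_\rho\Pi_\sigma$. Consequently,
$$\rho\text{ is stable in }\pi\iff\rho\text{ is stable in }\sigma.\tag{6}$$
A unicellular diagram is stable in itself, so we may define $\mathsf m$ recursively by
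$$\sum_{\rho\text{ stable in }\sigma}\mathsf m(\rho,\mathbf t)=\mathbf 1_{\{\sigma=\emptyset\}}.\tag{7}$$
The stable subsets of $\pi$ are those of $\sigma^*$, and $\sigma^*$ is empty exactly when $\pi$ is noncrossing. This proves the identity.

For the bound, fix a unicellular $\sigma$ and work in the nondegenerate space $H_\sigma$. We claim that the union of two stable subsets $\rho,\rho'$ is stable. Put
$$Q=(1-\Pi_\rho)(1-\Pi_{\rho'})(1-\Pi_\rho).$$
Since the field is finite, some positive power $Q^k$ is idempotent. Then $\Pi=1-Q^k$ is a self-adjoint triangular idempotent. Its range is contained in $H_{\rho\cup\rho'}$, and its diagonal entries on $\rho\cup\rho'$ equal $1$. Its range is therefore exactly $H_{\rho\cup\rho'}$. The range and kernel are complementary and orthogonal, so the range is nondegenerate. This proves the claim.

Every $A\subset\sigma$ thus contains a largest set that is stable in $\sigma$. By (6) and (7), the sum of $\mathsf m(\rho,\mathbf t)$ over all $\rho\subset A$ stable in $\sigma$ is $0$ or $1$. Inclusion–exclusion over $A\subset\sigma$ gives $|\mathsf m(\sigma,\mathbf t)|\le2^{|\sigma|}$. ∎

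## 4. Two trace expansions

For a monomial $w$ in the $x_i$ with coefficients in $M_n$, define
$$\delta_iw=\sum_{w=Yx_iY'}Y'Y,\qquad\partial_{i_1\dots i_m}w=\sum_{w=Y_0x_{i_1}Y_1\cdots x_{i_m}Y_m}Y_0\otimes\dots\otimes Y_m .$$
The sums run over occurrences of the letters. Extend these maps to power series.

Let $\mathcal U_j$ be the set of unicellular pairings of $\{1,\dots,2j\}$, so that $|\mathcal U_j|\le(2j-1)!!$. Corner $l$ runs from $l$ to $l+1$, modulo $2j$. For $\sigma\in\mathcal U_j$, the boundary visits the corners along the single cycle $\phi(l)=\sigma(l+1)$.

Let $D_l=\sum_h\pm q_h^{-1/2}p_h$, where $D_l=D_{\sigma(l)}$ and the signs are otherwise independent and uniform. Define
$$\operatorname{Tr}_\sigma(Y_1\otimes\dots\otimes Y_{2j})=\mathbb E_\pm\operatorname{Tr}\prod_{k=0}^{2j-1}D_{\phi^k(1)}Y_{\phi^k(1)} .$$
For $Y_l\in M_n$ we have
$$\sum_{\alpha_l=\alpha_{\sigma(l)}}\operatorname{Tr}(T_{\alpha_1}Y_1\cdots T_{\alpha_{2j}}Y_{2j})=\operatorname{Tr}_\sigma(Y_1\otimes\dots\otimes Y_{2j}).\tag{8}$$
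Indeed, by (1) the left side is a weighted sum of the products $\prod_l(Y_l)_{b_l,b_{\phi(l)}}$. The chord $\{l,\sigma(l)\}$ contributes $1/q_h$ if $b_l$ and $b_{\sigma(l)}$ lie in the same block $h$, and zero otherwise. The random signs produce the same weights.

Let $Z=(Z^1,\dots,Z^{2j})$, where each $Z^l$ is a self-adjoint $3r$-tuple in $M_n\otimes\mathcal N$. Put
$$\Theta_\sigma(F;Z)=\frac1{2j}\sum_{i_l=i_{\sigma(l)}}\operatorname{Tr}_\sigma\big((\partial_{i_2\dots i_{2j}}\delta_{i_1}F)(Z)\big),$$
where the $l$-th tensor factor is evaluated at $Z^l$.

For $\mathbf t\in[0,1]^\sigma$, let
$$\Gamma_{ll'}=\min\big(\{1\}\cup\{t_c:c\text{ separates corners }l,l'\}\big).$$
This is the integral over $s\in[0,1]$ of the indicator of the equivalence relation "no $c$ with $t_c\le s$ separates $l$ and $l'$". So $\Gamma$ is positive semidefinite with unit diagonal.

Let $G^{\sigma,\mathbf t}$ consist of $2j$ copies of $G$ whose jointly Gaussian coordinates have covariance $\Gamma_{ll'}\delta_{ii'}\delta_{\alpha\alpha'}$. Let $S^{\sigma,\mathbf t}$ consist of $2j$ copies of $S$ built from a semicircular family with the same covariance. Define
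$$\Delta_j^S(F)=\sum_{\sigma\in\mathcal U_j}\int\Theta_\sigma(F;S^{\sigma,\mathbf t})\,d\mathbf t,\qquad
\Delta_j^G(F)=-\sum_{\sigma\in\mathcal U_j}\int\mathsf m(\sigma,\mathbf t)\,\mathbb E\,\Theta_\sigma(F;G^{\sigma,\mathbf t})\,d\mathbf t .$$

**Proposition 7.** If $F$ is a polynomial, or $F=f(X)$ for a polynomial $f$, then
$$\mathbb E\operatorname{Tr}F(G)-\operatorname{Tr}F(S)=\sum_{j\ge1}\Delta_j^S(F)=\sum_{j\ge1}\Delta_j^G(F).$$

*Proof.* First let $F=B_0x_{i_1}B_1\cdots x_{i_m}B_m$. For a pairing $\pi$ that joins only equal letters, put
$$\mathrm{wt}(\pi)=\sum_{\alpha\text{ constant on chords}}\operatorname{Tr}(B_0T_{\alpha_1}B_1\cdots T_{\alpha_m}B_m).$$
By the classical Wick formula, $\mathbb E\operatorname{Tr}F(G)$ is the sum of $\mathrm{wt}(\pi)$ over all such $\pi$. By the free Wick formula, $\operatorname{Tr}F(S)$ is the sum over the noncrossing ones.

The derivatives in $\Theta_\sigma$ select the endpoints of a subdiagram of shape $\sigma$. The factor $1/(2j)$ compensates for the choice of the endpoint labelled $1$. Apply the Wick formula to the remaining letters, which appear in the order of $\partial\Sigma_\sigma$. By (8), each completion $\pi\supset\sigma$ contributes
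$$\mathrm{wt}(\pi)\prod_{e\in\pi\setminus\sigma}\Gamma_{l(e)l'(e)},$$
where $l(e),l'(e)$ are the corners containing the endpoints of $e$. In the Gaussian case all completions occur. In the free case only those with $\pi/\sigma$ noncrossing occur.

The product of the $\Gamma$'s is the probability that $\sigma$ is stable in $\pi$ when the other chords receive independent uniform weights. So the two formulas follow from Lemma 6(a) and (b), after averaging over the weights and summing against $\mathrm{wt}(\pi)$. The term $\sigma=\emptyset$ gives $\operatorname{Tr}F(S)$ in (a) and $\mathbb E\operatorname{Tr}F(G)$ in (b).

For $F=f(X)$, the monomials of degree $m$ have total weight at most $b^{m+1}/m!$ for some $b$. Their total absolute contribution to the sums above is at most $(b')^{m+1}(m-1)!!/m!$, with $b'$ depending on $F$ and $n$. This is summable, which justifies all rearrangements. ∎

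## 5. A local comparison

Let $\mu$ be the expected eigenvalue counting measure of $X(G)$, and put $\Delta(f)=\int f\,d\mu-\int f\,d\nu$. We abbreviate $\Delta_j^S(f(X))$ to $\Delta_j^S(f)$, and likewise for $G$.

Define Chebyshev polynomials by $\chi_k(2\cos\theta)=2\cos k\theta$ and $\omega_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. Then $\chi_k'=k\omega_{k-1}$, and $|\omega_k|\le2$ on $[-1,1]$. For $f=\sum_{k\ge0}f_k\chi_k$, put
$$[f]_m=\sum_{k\ge1}|f_k|(2kL)^m .$$

**Lemma 8.** The functionals $\Delta_j^S$ and $\Delta_j^G$ extend termwise to all $f$ with $[f]_{2j}<\infty$, and
$$|\Delta_j^S(f)|,\ |\Delta_j^G(f)|\le\frac{[f]_{2j}}{j!}\sum_hq_h^{1-j}.\tag{9}$$
If $f'$ vanishes on $[-1,1]\setminus I$ for a closed interval $I$, then also
$$|\Delta_j^S(f)|\le\frac{2j\,[f]_{2j}}{j!\,q^j}\,\nu(I),\qquad|\Delta_j^G(f)|\le\frac{2j\,[f]_{2j}}{j!\,q^j}\,\mu(I).\tag{10}$$

*Proof.* A *word of length at most $b$* will mean a product of contractions in $M_n$ and exponentials $e^{\mathrm i\xi x_i}$, with real frequencies satisfying $\sum|\xi|\le b$. Words evaluate to contractions. Duhamel's formula reads
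$$\partial e^{\mathrm i\xi x}=\mathrm i\xi\int_0^1e^{\mathrm is\xi x}\otimes e^{\mathrm i(1-s)\xi x}\,ds .$$
So the $m$-th derivatives of such a word are integrals of tensor products of words. The total mass, summed over all index tuples, is at most $b^m/m!$.

The series $X$ is an absolutely convex combination of words of length at most $L$. For a polynomial $f$, it follows that $\delta_if(X)$ is an integral of terms $Y'f'(X)Y$, where the words $Y,Y'$ have total length at most $L$. The total mass, summed over $i$, is at most $L$.

For a polynomial $g$, let $g^{[s]}$ be its $s$-th divided difference, viewed as a tensor with $s+1$ factors. An $m$-th derivative of $g(X)$ is the sum, over $s$ and over $m_1+\dots+m_s=m$ with all $m_k\ge1$, of the image of $g^{[s]}$ under
$$g_0\otimes\dots\otimes g_s\longmapsto g_0(X)\,(\partial^{m_1}X)\,g_1(X)\cdots(\partial^{m_s}X)\,g_s(X).$$
Here the indices of the derivatives are distributed in order, and adjacent end factors of the tensors are multiplied. For $g(x)=x^k$ this is the Leibniz rule, and the general case follows by linearity.

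Combining these observations gives
$$\Theta_\sigma(f(X);Z)=\frac1{2j}\sum_{s=0}^{2j-1}\int\Lambda\big((f')^{[s]}\big)\,d\mathsf M_s(\Lambda),\qquad\|\mathsf M_s\|\le L\,[z^{2j-1}]\,e^{Lz}(e^{Lz}-1)^s.\tag{11}$$
Here $[z^m]$ extracts a coefficient, and the measures $\mathsf M_s$ do not depend on $f$. Each $\Lambda(g_0\otimes\dots\otimes g_s)$ is the trace of a product, in some fixed order, of the following factors:

* $D_1,\dots,D_{2j}$;
* some contractions;
* $g_0(X(Z^{l_0})),\dots,g_s(X(Z^{l_s}))$, where $l_0<\dots<l_s$.

Let $\|\cdot\|_\wedge$ be the projective norm on tensor powers of $C[-1,1]$. Hölder's inequality, with exponent $2j$ on each $D_l$, shows that $\Lambda$ has norm at most $\operatorname{Tr}|D_1|^{2j}=\sum_hq_h^{1-j}$.

The generating function $\sum_k\omega_k(x)z^k=(1-xz+z^2)^{-1}$ gives
$$\omega_k^{[s]}=\sum_{k_0+\dots+k_s=k-s}\omega_{k_0}\otimes\dots\otimes\omega_{k_s},\qquad\|\omega_k^{[s]}\|_\wedge\le2^{s+1}\binom ks .$$
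Since $e^{2z}$ dominates $2e^z-1$ coefficientwise,
$$\frac1{2j}\sum_s\|\mathsf M_s\|\,\|(\chi_k')^{[s]}\|_\wedge\le\frac{2kL}{2j}[z^{2j-1}]\,e^{Lz}(2e^{Lz}-1)^{k-1}\le\frac{(2kL)^{2j}}{(2j)!}.\tag{12}$$
Together with $2^j|\mathcal U_j|/(2j)!\le1/j!$, this proves (9). If $[f]_{2j}<\infty$, the series for $(f')^{[s]}$ converges in projective norm for $s<2j$, so (11) remains valid.

For (10), note that $\Lambda$ also makes sense on bounded Borel functions. Multiply $(f')^{[s]}$ by
$$1=\mathbf 1_{I^c}^{\otimes(s+1)}+\sum_{k=0}^s\mathbf 1_{I^c}^{\otimes k}\otimes\mathbf 1_I\otimes1^{\otimes(s-k)} .$$

The first term contributes zero. Indeed, $(f')^{[s]}$ vanishes pointwise on $([-1,1]\setminus I)^{s+1}$. Replace $g\mapsto g\mathbf 1_{I^c}$ by its step-function approximations, with sample points outside $I$. These maps are contractions, they converge strongly on $C[-1,1]$, and their tensor powers annihilate $(f')^{[s]}$. So the product with the first term is zero as a projective tensor.

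Each other term contains a projection $\mathbf 1_I(X(Z^{l_k}))$. Estimate that projection in trace norm and all other factors in operator norm. By (12),
$$|\Theta_\sigma(f(X);Z)|\le\frac{[f]_{2j}}{(2j)!\,q^j}\sum_{l=1}^{2j}\operatorname{Tr}\mathbf 1_I(X(Z^l)).$$
Each $Z^l$ is a copy of $S$ in the first expansion and a copy of $G$ in the second. This proves (10). ∎

Next we truncate the expansions, with an error independent of $n$.

**Lemma 9.** For $J\ge1$, $\bullet\in\{S,G\}$ and $[f]_{2J+3}<\infty$,
$$\Big|\Delta(f)-\sum_{1\le j<J}\Delta_j^\bullet(f)\Big|\le7dq\Big(\frac4{Jq}\Big)^J[f]_{2J+3}.$$

*Proof.* It suffices to treat $f=\chi_k$ with $k\ge1$. Put $b=2kL$. We first show that
$$|\Delta(\chi_k)|\le6db^3.\tag{13}$$
Delete from $G$ and $S$ all $T_\alpha$ belonging to blocks with $q_h\le b^2$. Each exponential changes by at most $2db^2$ in trace norm, so $X$ changes by at most $2Ldb^2$. Since $|\chi_k'|\le2k$ on $[-1,1]$, each of the two traces in $\Delta(\chi_k)$ changes by at most $2db^3$.

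The proofs of Proposition 7 and (9) apply to the modified model, with the deleted blocks omitted from (1) and from the $D_l$. For that model, the difference of traces is therefore at most
$$\sum_{q_h>b^2}q_h(e^{b^2/q_h}-1)\le2db^2 .$$
This proves (13).

Return to the original model and put $y=b^2/q$. By (9), the $j$-th term is at most $dq\,y^j/j!$. If $y\le J/2$, the tail of the series is at most $2dq(ey/J)^J$. If $y>J/2$, use (13) together with $\sum_{j<J}y^j/j!\le(2y/J)^Je^{J/2}$. In both cases the remainder is at most $7dq\,b^3(4y/J)^J$. ∎

For an integer $J\ge1$ and a large absolute constant $\kappa$, set
$$M=2J+4,\qquad\varepsilon=\kappa L\sqrt{M/q},\qquad\eta=dq^3e^{-J}.\tag{14}$$
Write $F_\mu(x)=\mu(-\infty,x]$ and $F_\nu(x)=\nu(-\infty,x]$.

**Proposition 10.** Suppose $\varepsilon\le1/2$ and $|x|\le3/2$, and let $I=[x-\varepsilon,x+\varepsilon]$. There is an atomless random variable $Y$ with values in $I$ such that
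$$|\mathbb E[F_\mu(Y)-F_\nu(Y)]|\le\min\{\mu(I),\nu(I)\}+\eta .$$

*Proof.* Write $x=2\cos\theta_0$ with $0<\theta_0<\pi$. Let $\zeta$ be a sum of $M$ independent uniform variables on $[-\varepsilon/(2M),\varepsilon/(2M)]$. Then $0<\theta_0+\zeta<\pi$. Put $Y=2\cos(\theta_0+\zeta)$, and let $f$ be its distribution function. The quantity to be bounded is $|\Delta(f)|$.

For $k\ge1$, the Chebyshev coefficients of $f$ are $f_k=\mathbb E\sin(k(\theta_0+\zeta))/(\pi k)$. The elementary inequality $|\sin v/v|\le(1+v^2/3)^{-1/2}$ and Bernoulli's inequality give, for $1\le m<M$,
$$k|f_k|\le\Big(1+\frac{k^2\varepsilon^2}{12M^2}\Big)^{-M/2}\le\Big(1+\frac{k^2}{T^2}\Big)^{-(m+1)/2},\qquad T^2=\frac{12M(m+1)}{\varepsilon^2}.$$
Hence
$$[f]_m\le(2L)^mT^{m-1}\sum_{k\ge1}\frac1{1+k^2/T^2}\le2(2LT)^m\le2\Big(\frac{10\sqrt{mq}}\kappa\Big)^m .$$

By (10), $|\Delta_j^S(f)|\le4j(200e/\kappa^2)^j\nu(I)$ for $j<J$. For large $\kappa$ these terms add up to at most $\nu(I)$. In the same way, the terms $|\Delta_j^G(f)|$ add up to at most $\mu(I)$. The remainder in Lemma 9 is at most
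$$14dq^{5/2}(2000/\kappa^2)^J(500J/\kappa^2)^{3/2},$$
which is at most $\eta$ for large $\kappa$. ∎

Having both $\mu(I)$ and $\nu(I)$ available makes the local masses cancel. This is why two expansions are needed.

**Proposition 11.** If $\varepsilon\le1/2$, then for all real $x$,
$$F_\nu(x-4\varepsilon)-\eta\le F_\mu(x)\le F_\nu(x+4\varepsilon)+\eta .$$

*Proof.* Put $\beta=\mu(-\infty,x-2\varepsilon)-\nu(-\infty,x+2\varepsilon]$. We claim that $\beta\le\eta$. Both measures have mass $n$ and are supported in $[-1,1]$, so we may assume $|x|\le1$.

Let $I_-=[x-2\varepsilon,x]$ and $I_+=[x,x+2\varepsilon]$. In the interior of $I_-$ we have $F_\mu-F_\nu\ge\beta+\nu(I_+)$. In the interior of $I_+$ we have $F_\mu-F_\nu\ge\beta+\mu(I_-)$. Proposition 10, applied to each interval, gives
$$\beta+\nu(I_+)\le\mu(I_-)+\eta,\qquad\beta+\mu(I_-)\le\nu(I_+)+\eta .$$
Adding these proves the claim. Right continuity gives the upper bound in the proposition. Exchanging $\mu$ and $\nu$ gives the lower bound. ∎

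## 6. Two facts about the free spectrum

**Lemma 12.**

(a) If $y\notin\operatorname{supp}\nu$, then $F_\nu(y)$ is an integer.

(b) If $y\in\operatorname{supp}\nu$ and $0<\varepsilon\le1$, then $\nu[y-\varepsilon,y+\varepsilon]\ge c(\varepsilon/L)^{16}$.

*Proof.* (a) The spectral projection $\mathbf 1_{(-\infty,y]}(X(S))$ belongs to $M_n\otimes C^*(s_{i\alpha})$. A semicircular variable can be realized as a continuous function of a Haar unitary. So $C^*(s_{i\alpha})$ embeds, preserving the trace, in the reduced $C^*$-algebra of a free group. By Pimsner and Voiculescu [13], projections in matrix algebras over that algebra have integer unnormalized trace.

(b) We use a form of the Haagerup–Bożejko–Buchholz inequality. Put $\|Q\|_2^2=\operatorname{Tr}Q^*Q$. Let $Q$ be a polynomial of degree at most $N$ in the $s_{i\alpha}$ with coefficients in $M_n$. We claim that every decomposition $Q=Q'+Q''$ in $M_n\otimes C^*(s_{i\alpha})$ satisfies
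$$\|Q\|\le(N+1)^2(2\|Q'\|+\|Q''\|_2).\tag{15}$$

Represent the semicirculars on the full Fock space $\bigoplus_k\mathcal H^{\otimes k}$. Let $\mathsf P_k$ project onto level $k$, with $\mathsf P_{-1}=0$. Let $\mathsf c_v$ be the creation operator of the basis word $e_v$. Wick ordering writes any polynomial as
$$Z=\sum_{v,w}Z_{v\bar w}\otimes\mathsf c_v\mathsf c_w^*,\qquad\|Z\|_2^2=\sum_v\|Z_v\|_{\rm HS}^2,$$
where $\bar w$ is the reversed word. The part with $|v|=k$ and $|w|=l$ acts as $Z_{k,l}\otimes\mathrm{id}$, where
$$Z_{k,l}=\sum_{|v|=k,\,|w|=l}Z_{v\bar w}\otimes|e_v\rangle\langle e_w|=\mathsf P_kZ\mathsf P_l-(\mathsf P_{k-1}Z\mathsf P_{l-1})\otimes\mathrm{id}_{\mathcal H}.$$
The first expression gives $\|Z_{k,l}\|\le\|Z\|_2$, and the second gives $\|Z_{k,l}\|\le2\|Z\|$. The linear map $Z\mapsto Z_{k,l}$ and both bounds extend to the $C^*$-algebra. Summing over $k+l\le N$ proves (15).

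Now put $g(x)=(1-(x-y)^2/4)^k$, $\delta=e^{-k\varepsilon^2/4}$ and $I=[y-\varepsilon,y+\varepsilon]$. Then $\|g(X(S))\|=1$, and $0\le g\le\delta$ on $[-1,1]\setminus I$.

Since $\|S_i\|\le2$, the entire function $z\mapsto g(X(zS))$ has norm at most $e^{CkL}$ on $|z|=2$. Truncating its Taylor series and setting $z=1$ gives a polynomial $Q$ of degree $N\le CkL$ with $\|Q-g(X(S))\|\le e^{-k}\le\delta$. Apply (15) with $Q''=(g-\delta)_+(X(S))$ to obtain
$$1-\delta\le(N+1)^2\big(4\delta+\nu(I)^{1/2}\big).$$
Choose $k=\lceil C'(L/\varepsilon)^3\rceil$ with $C'$ a large absolute constant. Then $(N+1)^2\delta\le1/10$ and $N\le C(L/\varepsilon)^4$. This proves (b). ∎

## 7. Proof of Theorem 1

Take $J=\lceil t+C_0\log(2dq)\rceil$ in (14), with $C_0$ a large absolute constant. Then
$$\varepsilon\le C\ell\sqrt{(\log(2dq)+t)/q}.$$
Since $\mathsf W(P)\le2$, we may assume $\varepsilon\le1/2$. As $\varepsilon/L\ge q^{-1/2}$, the lower bound in Lemma 12(b) is at least $cq^{-8}$. For large $C_0$, we have $2\eta<\min\{1,cq^{-8}\}$.

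In this section $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $X(G)$. Let $\bar\lambda_i$ be the smallest median of $\lambda_i$, and put
$$F_G(x)=\#\{i:\lambda_i\le x\},\qquad\bar F(x)=\#\{i:\bar\lambda_i\le x\}.$$

**Step 1: concentration.** Fix $x$ and let $i=\bar F(x)$. Consider
$$Y_+=\Big(\sum_{k\le i}(\lambda_k-x)_+^2\Big)^{1/2},\qquad Y_-=\Big(\sum_{k>i}(x-\lambda_k)_+^2\Big)^{1/2}.$$
Each vanishes with probability at least $1/2$. By (2) and the Hoffman–Wielandt inequality, each is $L/\sqrt q$-Lipschitz. Gaussian concentration gives $\mathbb P[Y_\pm\ge\varepsilon\sqrt m]\le e^{-m\kappa^2M/2}$ for $m\ge1$.

The event $\bar F(x)-F_G(x+\varepsilon)\ge m$ forces $Y_+\ge\varepsilon\sqrt m$. The event $F_G(x-\varepsilon)-\bar F(x)\ge m$ forces $Y_-\ge\varepsilon\sqrt m$. Summing over $m$ gives
$$\mathbb E\big(\bar F(x)-F_G(x+\varepsilon)\big)_+\le e^{-J},\qquad\mathbb E\big(F_G(x-\varepsilon)-\bar F(x)\big)_+\le e^{-J}.\tag{16}$$
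Since $\mathbb EF_G=F_\mu$, Proposition 11 now gives
$$F_\nu(x-5\varepsilon)-2\eta\le\bar F(x)\le F_\nu(x+5\varepsilon)+2\eta.\tag{17}$$

**Step 2: removing $\eta$.** Let $y=x+7\varepsilon$. If $y\notin\operatorname{supp}\nu$, then $F_\nu(y)$ and $\bar F(x)$ are integers, so (17) gives $\bar F(x)\le F_\nu(y)$. If $y\in\operatorname{supp}\nu$, then Lemma 12(b) gives $F_\nu(x+8\varepsilon)\ge F_\nu(x+5\varepsilon)+2\eta$. The same argument with $y=x-6\varepsilon$ treats the lower bound. Thus, for all $x$,
$$F_\nu(x-8\varepsilon)\le\bar F(x)\le F_\nu(x+8\varepsilon).\tag{18}$$

**Step 3: a union bound.** The inequalities $F_G(x-\varepsilon)\le\bar F(x)\le F_G(x+\varepsilon)$ are automatic for $|x|>1$. By (16), they hold for all $x\in\varepsilon\mathbb Z$ outside an event of probability at most
$$2(2/\varepsilon+1)e^{-J}\le6\sqrt q\,e^{-J}\le e^{-t}/2 .$$
When they hold, monotonicity and (18) give
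$$F_\nu(x-10\varepsilon)\le F_G(x)\le F_\nu(x+10\varepsilon)\qquad\text{for all real }x .$$
So the two quantile functions differ by at most $10\varepsilon$.

Finally, (3) gives $\|P(U)-X(G)\|\le C\ell\sqrt{(\log(2d)+t)/q}$ outside an event of probability at most $e^{-t}/2$. Weyl's inequality completes the proof. ∎

## 8. Proofs of the corollaries

We use the following standard fact. The algebra $M_n$ and elements of the form $u_{2i-1}B_iu_{2i}$ or $u_{2i-1}B_iu_{2i-1}^*$, one for each $i$ and with $B_i\in M_n$, are free over $\mathcal D$.

To see it, put $w_i=u_{2i}u_{2i-1}$. The $u_{2i-1}$ and the $w_i$ form another free basis of the group generated by the $u_i$. Let $\mathcal B$ be the $*$-algebra generated by $M_n$ and the $w_i$. The $i$-th element lies in $u_{2i-1}\mathcal Bu_{2i-1}^*$. These conjugates and $\mathcal B$ are free over $\mathcal D$, directly from the definition.

*Proof of Corollary 3.* Take two blocks, of sizes $q$ and $q'$, and regard $A,B$ as elements of $p_1M_np_2$. Apply Theorem 1 to the sum of $A+U_1BU_2$ and its adjoint. The eigenvalue counting measure is
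$$2q\,\tilde\mu_{A+UBV}+(q'-q)\delta_0 .$$
By [1, Proposition-Definition 2.1(b)], $\boxplus_{q/q'}$ gives the symmetrized singular law of a sum of two $\mathcal D$-free elements of the $(1,2)$ corner. Hence
$$\nu=2q\,(\tilde\mu_A\boxplus_{q/q'}\tilde\mu_B)+(q'-q)\delta_0 .$$
Compare the quantiles for $s\in(n-q,n]$ and use symmetry. ∎

*Proof of Corollary 4.* For self-adjoint $P$, each of the two quantile functions of $p_hPp_h$ is nonzero on a set of measure at most $q_h$. Integrating their difference gives
$$\|E_{\mathcal D}P(U)-E_{\mathcal D}P(u)\|\le2\max_h\mathsf W(p_hPp_h).\tag{19}$$
General polynomials are handled through their real and imaginary parts.

Replace each $R_i$ by $U_{2i-1}R_iU_{2i}$ or $U_{2i-1}R_iU_{2i-1}^*$, with independent Haar elements. This does not change the joint law. Condition on the original $R_i$. By (19) and Theorem 1, every joint $\mathcal D$-moment differs from that of the free model by $o(1)$ in probability. In the free model the elements are free over $\mathcal D$. Their joint moments are therefore fixed polynomials in the coordinates of their individual moments, and these converge. ∎

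## 9. Proof of Theorem 2

Write $U=U_1$ and $u=u_1$. We use two standard facts.

First, two free projections of normalized trace $1/q\le1/2$ have a product of norm $2\sqrt{q^{-1}(1-q^{-1})}$. So, for indices $i,j$ in one block,
$$\|E_{ii}uE_{jj}\|\le2/\sqrt q.\tag{20}$$

Second, let $\zeta$ be a coordinate of a uniform unit vector in $\mathbb C^N$, where $q/2\le N\le q$. Then $\operatorname{Re}\zeta$ has density $c_N(1-x^2)^{N-3/2}$ with $c_N\ge c\sqrt N$. Hence $\mathbb P[\operatorname{Re}\zeta\ge x]\ge ce^{-Cqx^2}$ for $0\le x\le1/4$. For $m\ge C$ independent variables of this kind, it follows that
$$\mathbb P\Big[\max_{i\le m}\operatorname{Re}\zeta_i\ge c\min\{1,\sqrt{\log m/q}\}\Big]\ge0.9.\tag{21}$$

**Case $d\ge q$.** Let $A=0$, and let $e$ project onto the first coordinate of every block. By (20), $\|P(u)\|\le4/\sqrt q$. The matrix $P(U)$ has $d$ independent eigenvalues distributed as $2\operatorname{Re}\zeta$. Apply (21) with $m=d$, noting that $\log d\ge\frac12\log(dq)$ and that $q$ is large.

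**Case $d<q$.** Let $m=\lfloor q^{1/8}\rfloor$. In the first block, put
$$e=\sum_{i\le m}E_{ii},\qquad A=\sum_{i\le m}\frac im\,E_{ii}.$$
Let $Y$ be either $e(U+U^*)e$ or $e(u+u^*)e$. Define
$$Y_0=\sum_iE_{ii}YE_{ii},\qquad Z=\sum_{i\ne j}\frac m{i-j}E_{ii}YE_{jj},\qquad b^2=\sum_{i,j}\|E_{ii}YE_{jj}\|^2 .$$
Then $Z^*=-Z$, $[A,Z]=Y-Y_0$, $\|Y\|\le b$ and $\|Z\|\le mb$. Consequently,
$$\|e^Z(A+Y)e^{-Z}-(A+Y_0)\|\le Cmb^2.\tag{22}$$

In the free model, (20) gives $b\le4m/\sqrt q$. The error in (22) is $O(m^3/q)=o(q^{-1/2})$. So $\operatorname{sp}P(u)$ lies within $5/\sqrt q$ of $m^{-1}\mathbb Z$.

In the random model, Markov's inequality gives $\sum_{i,j\le m}|U_{ij}|^2\le10m^2/q$ with probability at least $0.9$. On this event, (22) shows that $P(U)$ has an eigenvalue within $o(q^{-1/2})$ of each number $i/m+2\operatorname{Re}U_{ii}$. Also $|U_{ii}|=o(1/m)$.

Reveal the columns of the first block one at a time. This gives
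$$U_{ii}=\Big(1-\sum_{j<i}|U_{ij}|^2\Big)^{1/2}\zeta_i,$$
where the $\zeta_i$ are independent coordinates of uniform unit vectors in $\mathbb C^{q-i+1}$. On the event above, each prefactor is at least $1/2$. By (21), with probability at least $0.8$, some eigenvalue of $P(U)$ is at distance at least $c\sqrt{\log q/q}$ from $m^{-1}\mathbb Z$. For large $q$, the same holds for its distance from $\operatorname{sp}P(u)$, with a smaller $c$. Since $\log(dq)\le2\log q$, the theorem follows. ∎
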